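\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\SFib}{SFib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A degree count for the fiberings of the Atiyah--Kodaira manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen proved that the Atiyah--Kodaira manifold is a surface bundle in exactly two ways. We give a short proof that uses no monodromy and does not compute the cohomology of the manifold. Its main step is to find the degree of one line bundle on one fiber. The same method shows that all finite covers of Atiyah--Kodaira manifolds have exactly two fiberings.
\end{abstract}
\maketitle

\section{Introduction}

Write $S_g$ for the closed orientable surface of genus $g$. By a \emph{fibering} of a closed connected $4$-manifold $M$ we mean a bundle $S_g\to M\to B$ with $g>1$ over a closed surface $B$. Two fiberings are \emph{equivalent}, or \emph{$\pi_1$-fiberwise diffeomorphic}, when their fibers define the same subgroup of $\pi_1(M)$. Following Chen \cite{Chen}, we denote the number of equivalence classes by $\SFib(M)$.

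Johnson \cite{Johnson} showed that this number is finite when $\chi(M)>0$, and Salter \cite{Salter} showed that it can be arbitrarily large. The manifold $M_{AK}$ of Atiyah \cite{Atiyah} and Kodaira \cite{Kodaira}, a branched double cover of $S_{129}\times S_3$, comes with two fiberings:
\[
S_6\to M_{AK}\xrightarrow{p_1}S_{129}
\qquad\text{and}\qquad
S_{321}\to M_{AK}\xrightarrow{p_2}S_3 .
\]
Our purpose is to give a simpler proof of the main theorem of \cite{Chen}.

\begin{thm}[\bf Chen]\label{main}
For every choice of the double cover, $\SFib(M_{AK})=2$. The number of fiberings up to fiberwise diffeomorphism is also two.
\end{thm}

Chen reduces the theorem, by a cup product criterion, to the computation of $H^1(M_{AK};\mathbb{Q})$. For that computation she describes the monodromy of $p_1$, lifts point-pushing maps to $S_6$, works out their action on homology, and gains the last dimension from the evenness of $b_1$ of a K\"ahler manifold. Salter and Tshishiku \cite[Addendum 1.4]{ST} treat other Atiyah--Kodaira manifolds by the same scheme, with their arithmeticity theorem as the monodromy input.

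We use the K\"ahler structure from the start, and the whole computation becomes unnecessary. By the classical lemma of Castelnuovo and de Franchis, a fibering produces a holomorphic map $q$ to a curve of genus $g>1$. If $q$ does not factor through $p_2$, then $dp_2\wedge dq$ has
\[
10-8-d(2g-2)
\]
zeros on a general fiber of $p_1$, where $d$ is the degree of $q$ on that fiber. This forces $d=0$, so $q$ factors through $p_1$.

The passage from topology to holomorphic maps is well known; see Catanese \cite{Catanese} and Kotschick \cite{Kotschick}. Llosa Isenrich and Py \cite{LP} have obtained restrictions of a different, group-theoretic kind on complex surfaces with three Kodaira fibrations. Our contribution is the degree count, Lemma \ref{key}. Apart from standard facts about curves and surface bundles, the proof of Theorem \ref{main} quotes only the Hodge decomposition, the Castelnuovo--de Franchis lemma, and a classical property of normal subgroups of surface groups.

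Since no Betti number has to be computed, the method also applies to finite covers.

\begin{thm}[\bf Branched covers of a product]\label{covers}
Let $B_1,B_2$ be compact Riemann surfaces of genera $g_1,g_2>1$. Let $D\subset B_1\times B_2$ be a smooth compact complex curve, possibly empty or disconnected, on which both projections are unramified. Suppose that the degree $n$ of $D\to B_1$ is less than $g_2$. If $E$ is a smooth connected complex surface and $E\to B_1\times B_2$ is a finite branched cover that is unramified outside $D$, then $\SFib(E)=2$.
\end{thm}

In the general Atiyah--Kodaira construction \cite[Section 2.1]{ST}, $B_2$ is an unramified $n$-fold cover of a curve of genus at least $2$, so $n<g_2$. Hence no finite cover of an Atiyah--Kodaira manifold has a third fibering, which answers a question of Salter \cite[Section 3]{Salter}. The case $D=\emptyset$ recovers \cite[Theorem 1.2]{Chen}. Theorem \ref{covers} is proved in the last section and is not used for Theorem \ref{main}.

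\section{Equivalent fiberings and holomorphic maps}

This section proves two known lemmas that let us pass between fiberings and holomorphic maps.

Let $\chi(M)>0$ and let $S_g\to M\xrightarrow{p}B$ be a fibering. Then $\chi(B)<0$, so $B$ is aspherical, and $p_*:\pi_1(M)\to\pi_1(B)$ is onto with kernel $N(p)\cong\pi_1(S_g)$. Equivalence of $p$ and $p'$ means that $N(p)=N(p')$. Equivalent fiberings define the same group extension and hence the same monodromy, so they are fiberwise diffeomorphic \cite[Section 5.6 and Theorem 8.1]{FM}.

Recall that in the fundamental group of a closed surface with $\chi<0$, every finitely generated normal subgroup of infinite index is trivial \cite{Greenberg}. (The nonorientable case follows from the orientable one by passing to the double cover, as the group is torsion-free.) The next lemma is due to Salter and is quoted in \cite[Lemma 2.2]{Chen}.

\begin{lem}[\bf One common class suffices]\label{common}
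Let $p:M\to B$ and $p':M\to B'$ be fiberings, with $\chi(M)>0$. If $p^*H^1(B;\R)\cap p'^*H^1(B';\R)\ne0$, then $p$ and $p'$ are equivalent.
\end{lem}

\begin{proof}
Let $p^*u=p'^*u'\neq0$, and view these classes as homomorphisms to $\R$. The subgroup $p'_*N(p)$ of $\pi_1(B')$ is finitely generated and normal. It lies in $\ker u'$, so it has infinite index and is therefore trivial. Thus $N(p)\subset N(p')$, and equality holds by symmetry.
\end{proof}

The Castelnuovo--de Franchis lemma \cite[Proposition X.9]{Beauville} states the following. If $\omega,\eta$ are linearly independent holomorphic $1$-forms on a smooth projective surface and $\omega\wedge\eta=0$, then there is a holomorphic map to a compact Riemann surface of genus at least $2$ under which both are pullbacks of holomorphic $1$-forms. We need it for real classes; compare \cite{Catanese}.

\begin{lem}[\bf Real classes with zero product]\label{cdf}
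Let $M$ be a smooth projective surface, and let $x,y\in H^1(M;\R)$ be linearly independent with $x\smile y=0$. Then $x\in q^*H^1(\Sigma;\R)$ for some holomorphic map $q$ from $M$ to a compact Riemann surface $\Sigma$ of genus at least $2$.
\end{lem}

\begin{proof}
By the Hodge decomposition, $x=[\omega+\bar\omega]$ and $y=[\eta+\bar\eta]$ for nonzero holomorphic $1$-forms $\omega,\eta$. The $(2,0)$-part of $x\smile y=0$ gives $\omega\wedge\eta=0$. If $\eta=\lambda\omega$ with $\lambda\in\mathbb{C}$, then $\lambda\notin\R$ and $0=x\smile y=(\bar\lambda-\lambda)[\omega\wedge\bar\omega]$. This is impossible, since $\sqrt{-1}\int_M\omega\wedge\bar\omega\wedge\kappa>0$ for a K\"ahler form $\kappa$. So $\omega$ and $\eta$ are independent, and the Castelnuovo--de Franchis lemma applies.
\end{proof}

\section{\boldmath The manifold $M_{AK}$ as a complex surface}

Here we recall the definition of $M_{AK}$, as given in \cite[Section 4.3]{Morita} and \cite[Section 3.1]{Chen}.

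Let $\tau$ be a free orientation-preserving involution of $S_3$. Let $i:S_{129}\to S_3$ be the $64$-fold cover with deck group $H_1(S_3;\Z/2)$. The graphs of $i$ and $\tau\circ i$ are disjoint, and their union $D$ is null-homologous mod $2$. We let
\[
(p_1,p_2):M_{AK}\to S_{129}\times S_3
\]
be any double cover branched exactly along $D$.

Choose a complex structure on $S_3/\tau$ and lift it to $S_3$ and $S_{129}$. Then $D$ is a smooth complex curve. In holomorphic coordinates with $D=\{w=0\}$, the cover is $(z,w)\mapsto(z,w^2)$. These charts make $M_{AK}$ a complex surface. It is projective, because it is finite over a projective surface.

Both projections are unramified on $D$, so $p_1$ and $p_2$ are holomorphic submersions. A fiber of $p_1$ is a double cover of $S_3$, via $p_2$, with $2$ branch points. A fiber of $p_2$ is a double cover of $S_{129}$ with $128$ branch points. The fibers are therefore connected, of genus $6$ and $321$ respectively.

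\section{Proof of Theorem \ref{main}}

We first classify the holomorphic maps from $M=M_{AK}$ to curves of genus at least $2$, and then deduce the theorem.

\subsection{The degree count}
We write $K$ for canonical bundles and $T$ for holomorphic tangent bundles.

\begin{lem}[\bf No third holomorphic map]\label{key}
Every holomorphic map $q$ from $M$ to a compact Riemann surface $\Sigma$ of genus $g\ge2$ factors through $p_1$ or through $p_2$.
\end{lem}

\begin{proof}
The Jacobian $dp_2\wedge dq$ of the map $(p_2,q)$ is a holomorphic section of the line bundle
\[
L=K_M\otimes p_2^*T_{S_3}\otimes q^*T_\Sigma .
\]
If it vanishes identically, then $q$ is constant on each fiber of $p_2$, and we are done. Otherwise it restricts to a nonzero section on some fiber $F$ of $p_1$. Let $d\ge0$ be the degree of $q|_F$. The normal bundle of $F$ is trivial, so $K_M|_F\cong K_F$ has degree $10$. Since $p_2|_F$ has degree $2$,
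\[
0\le\deg L|_F=10-2\cdot4-d(2g-2).
\]
If $d>0$, then $d=1$ and $g=2$. But a holomorphic map of degree $1$ is an isomorphism, and $F$ has genus $6$. So $d=0$. All fibers of $p_1$ are homologous, so $q$ has degree $0$, and hence is constant, on each of them.
\end{proof}

\subsection{From holomorphic maps to fiberings}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p:M\to B$ be any fibering. Since $\chi(M)=10\cdot256>0$, we have $\chi(B)<0$. Hence there are independent classes $u,v\in H^1(B;\R)$ with $u\smile v=0$. Indeed, if $B$ is orientable then $b_1(B)\ge4$ and $b_2(B)=1$, and otherwise $b_1(B)\ge2$ and $b_2(B)=0$.

The classes $p^*u$ and $p^*v$ are independent, because $p_*$ is onto. By Lemma \ref{cdf}, $p^*u$ is a pullback under a holomorphic map to a curve of genus at least $2$. By Lemma \ref{key}, it is a pullback under $p_1$ or $p_2$. By Lemma \ref{common}, $p$ is equivalent to $p_1$ or $p_2$.

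Finally, the fibers of $p_1$ and $p_2$ have different genera, so these two fiberings are neither equivalent nor fiberwise diffeomorphic.
\end{proof}

\section{Fiberings of other branched covers of a product}

To prove Theorem \ref{covers}, we count degrees on both families of fibers and on the ramification curve. In place of Lemma \ref{cdf} we quote a result of Kotschick \cite[Proposition 1]{Kotschick}: a fibering of a compact complex surface over an orientable base of genus at least $2$ is equivalent to one whose projection is a holomorphic submersion.

\begin{proof}[Proof of Theorem \ref{covers}]
Let $(f_1,f_2):E\to B_1\times B_2$ be the cover and let $\delta$ be its degree. Over $D=\{w=0\}$ it has the local form $(z,w)\mapsto(z,w^e)$. So each $f_j$ is a submersion, and is therefore the composite of a holomorphic submersion $p_j$ with connected fibers and an unramified cover of $B_j$. A fiber of $p_1$ maps to $B_2$ with positive degree, and a fiber of $p_2$ maps to $B_1$ with positive degree. Hence $p_1$ and $p_2$ are inequivalent fiberings, with $N(p_j)=\ker f_{j*}$.

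In additive notation, put $k_j=f_j^*K_{B_j}$. Then $K_E=k_1+k_2+R$, where $R=\sum_a(e_a-1)R_a$ is the ramification divisor. Each component $R_a$ is smooth and unramified over both $B_1$ and $B_2$, so
\[
\rho:=\sum_a(e_a-1)\bigl(2g(R_a)-2\bigr)=k_1\cdot R=k_2\cdot R .
\]
A fiber of $f_1$ covers $B_2$ with degree $\delta$ and with at most $n\le g_2-1$ branch points. Therefore
\[
2\rho\le(2g_1-2)\cdot2n(\delta-1)<(2g_1-2)(2g_2-2)\delta=k_1\cdot k_2 .
\]
For any holomorphic submersion $q:E\to\Sigma$ onto a curve, with fiber $F$, we have $K_E\cdot q^*K_\Sigma=\chi(F)\chi(\Sigma)=\chi(E)$. Taking $q=f_1$ gives
\begin{equation}\label{lower}
\chi(E)=k_1\cdot k_2+\rho>3\rho .
\end{equation}

Suppose that $p:E\to B$ is a fibering equivalent to neither $p_1$ nor $p_2$.

\smallskip\noindent
{\bf\boldmath Case 1: $B$ is orientable.} Replace $p$ by an equivalent holomorphic submersion $q:E\to\Sigma$, and put $k=q^*K_\Sigma$. By Lemma \ref{common}, $q$ does not factor through $p_2$. So $df_2\wedge dq$ is a nonzero section of $K_E-k_2-k=k_1+R-k$. This bundle thus has nonnegative degree on the fibers of $f_1$, which gives $k\cdot k_1\le\rho$. In the same way $k\cdot k_2\le\rho$. The Riemann--Hurwitz inequality for each $q|_{R_a}$ gives $k\cdot R\le\rho$. Adding these, we get
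\[
\chi(E)=K_E\cdot k\le3\rho ,
\]
which contradicts \eqref{lower}.

\smallskip\noindent
{\bf\boldmath Case 2: $B$ is nonorientable.} Let $E'\to E$ be the pullback of the orientation cover of $B$. Then $E'$ satisfies the hypotheses of the theorem, and it fibers over an orientable base with fiber subgroup $N(p)$. Case 1 for $E'$ shows that $N(p)\subset\ker f_{j*}=N(p_j)$ for some $j$. So $p_{j*}$ factors through $p_*$, and every class in $H^1(E;\R)$ pulled back by $p_j$ is also pulled back by $p$. By Lemma \ref{common}, $p$ is equivalent to $p_j$, a contradiction.
\end{proof}

\end{document}
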